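\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}

\title[Concave-convex problems without symmetry]{On a class of critical concave-convex problems without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the critical problem
\begin{equation*}
\begin{aligned}
-\Delta u&=\lambda_+u_+^{\vartheta_+-1}-\lambda_-u_-^{\vartheta_--1}+|u|^{2^*-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation*}
on an arbitrary bounded Lipschitz domain $\Omega\subset\R^N$, $N\geq3$, with $1<\vartheta_\pm<2$ and $\lambda_\pm>0$. When the right-hand side is odd, genus theory provides infinitely many solutions with negative energy. We prove that this conclusion holds whenever $\vartheta_+\neq\vartheta_-$, for all $\lambda_\pm>0$, and also for equal exponents if one coefficient is much larger than the other. These problems are not perturbations of odd ones. The solutions have arbitrarily many nodal domains. They are obtained by maximizing a reduced energy with respect to the number, the positions and the sizes of small negative bumps in a positive background.
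\end{abstract}

\maketitle

\section{Introduction}

In 1994, Ambrosetti-Brezis-Cerami \cite{ABC} considered the concave-convex problem
\begin{equation}\label{odd}
\begin{aligned}
-\Delta u&=\lambda|u|^{\vartheta-2}u+|u|^{2^*-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with $1<\vartheta<2$ and $2^*=2N/(N-2)$. One of their results is that \eqref{odd} has infinitely many solutions with negative energy for small $\lambda>0$, a fact which Garc\'{\i}a Azorero-Peral Alonso \cite{GP} had established for the $p$-Laplacian. This theorem has been carried over to many other equations. In particular, Farkas-Fiscella-Winkert \cite{FFW} proved it for the double phase operator, see also Ha-Ho \cite{HH}. The works of Wang \cite{Wang} and Kajikiya \cite{K05} show that in \eqref{odd} only the behavior of the right-hand side near zero matters, so that $\lambda$ need not be small. What all these results need is that the right-hand side is odd, because the solutions are counted by Krasnosel'skii's genus.

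It is an old question whether such infinite multiplicity survives without oddness. For superlinear equations it led to the theory of perturbation from symmetry of Struwe \cite{Struwe}, Bahri-Berestycki \cite{BB}, Rabinowitz \cite{Rab} and Bahri-Lions \cite{BL}. For concave equations, Hirano \cite{Hirano} and Kajikiya \cite{K06} found infinitely many solutions when the non-odd term vanishes at zero to sufficiently high order. In each case the leading term is odd, and the rest has to be small compared with the gaps between the symmetric minimax values. Nothing follows from this theory if the leading term itself is not odd.

Here we treat problems of the latter kind. Let $\Omega\subset\R^N$, $N\geq3$, be a bounded Lipschitz domain and write $s_\pm=\max\{\pm s,0\}$. Our model is
\begin{equation}\label{problem}
\begin{aligned}
-\Delta u&=\lambda_+u_+^{\vartheta_+-1}-\lambda_-u_-^{\vartheta_--1}+|u|^{2^*-2}u&&\text{in }\Omega,\\
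u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
where
\begin{equation}\label{assumptions}
1<\vartheta_\pm<2\qquad\text{and}\qquad\lambda_\pm>0.
\end{equation}
For this problem we obtain the following.

\begin{theorem}\label{thm-model}
Assume \eqref{assumptions} and $\vartheta_+\neq\vartheta_-$. Then problem \eqref{problem} has a sequence of sign-changing weak solutions with negative energy, which tend to zero in $L^\infty(\Omega)\cap H^1_0(\Omega)$ and whose numbers of nodal domains tend to infinity. The same is true for $\vartheta_+=\vartheta_-$ if $\lambda_+/\lambda_-\notin[\delta,1/\delta]$, where $\delta\in(0,1)$ depends only on $N$, $\vartheta_+$ and $\Omega$.
\end{theorem}

This is a special case of a result for
\begin{equation}\label{general}
-\Delta u=f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
whose energy is $\int_\Omega(\frac12|\nabla u|^2-F(x,u))$ with $F(x,s)=\int_0^sf(x,\cdot)$. We suppose that $f\colon\Omega\times[-s_0,s_0]\to\R$ is a Carath\'eodory function with $f(x,0)=0$ and that, for some $\alpha,\beta\in(0,1)$ and $b,\delta>0$,
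\begin{enumerate}
\item[(f1)] on $[-s_0,0)$ the function $f$ is independent of $x$ and of class $C^1$, and $|s|^{1-\beta}f'(s)\to b\beta$ as $s\to0^-$;
\item[(f2)] on $(0,s_0]$ the function $s\mapsto f(x,s)/s^\alpha$ is positive and nonincreasing;
\item[(f3)] $f(x,s)\leq\delta bs^\beta$ for $0<s\leq s_0$.
\end{enumerate}

\begin{theorem}\label{thm-general}
There exist $\delta=\delta(N,\alpha,\beta,\Omega)>0$ and $C=C(N,\beta)$ with the following property. If \textnormal{(f1)--(f3)} hold, then for every sufficiently small $M>0$ problem \eqref{general} has a sign-changing weak solution $u_M$ with negative energy and
\[
C^{-1}M\leq\|u_M\|_\infty\leq CM.
\]
The set $\{u_M>0\}$ is connected, and the number of components of $\{u_M<0\}$ tends to infinity as $M\to0$.
\end{theorem}

The proof makes use of the lack of symmetry. At amplitude $M$, after a dilation, \eqref{general} is close to $-\Delta v=-\kappa v_-^\beta$ in a large domain, the positive part of $f$ being a weak source. The limit equation has a radial solution which is negative in a ball and tends to $1$ at infinity. We call it a \emph{droplet}, and we look for a positive background in which many droplets absorb the source. For given positions and sizes of the droplets we minimize the energy under finitely many linear constraints. The minimizer is unique, with estimates that do not depend on the number of droplets. This comes from the nondegeneracy of the droplet together with Picone's inequality for the background. We then subtract a fixed price for each droplet and maximize over all positions, sizes and numbers of droplets. The main point is to keep the maximizer away from the boundary of the parameter set, although the total energy is known far less precisely than the energy of a single droplet. For this we compare only configurations which differ by one droplet. Since inserting a droplet does not pay, the background is at most about $1$. Since removing one does not pay, each droplet sits where the background created by the others is about $1$. By the maximum principle, no other droplet and no boundary point can then be close to it.

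As far as we know, infinitely many solutions of \eqref{problem} on a general domain were not known for any non-odd choice of the parameters. Non-odd nonlinearities which oscillate near zero can have infinitely many solutions of one sign, see Mart\'{\i}nez Aparicio-Torres-Latorre \cite{MT} and the references there, but that mechanism is absent under (f1) and (f2). A construction for non-odd superlinear problems, motivated by \cite{BL}, is due to Molle-Passaseo \cite{MP22}. Our result has two limitations. It does not cover equal exponents with a moderate ratio $\lambda_+/\lambda_-\neq1$. It is also confined to the Laplacian, that is, to $p=2$ and $\mu\equiv0$ in the notation of \cite{FFW}.

Finally, we indicate where the ingredients come from. Minimizing with fixed bumps and then maximizing over their positions is the scheme of Cerami-Passaseo-Solimini \cite{CPS} for scalar field equations in $\R^N$; see Ao-Wei \cite{AW} and Lin-Ni-Wei \cite{LNW} for reductions with many bumps. Peaks on a background of the opposite sign appear in Dancer-Yan \cite{DY} and, closest to our setting, in Molle-Passaseo \cite{MP10} for jumping nonlinearities. There the number of peaks grows with a parameter of the equation, whereas our equation is fixed. The droplet is the profile of the plasma problem, compare Flucher-Wei \cite{FW}. Uniqueness through sublinearity goes back to Brezis-Oswald \cite{BO}. Separating particles by an extremal property of the potential of the others is an idea of Lieb for Coulomb systems, see Rota Nodari-Serfaty \cite{RS}.

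\section{Preliminaries}

This section is devoted to a single droplet. We write $B_s(y)$ for open balls, $B_s=B_s(0)$, and $D^{1,2}(\R^N)$ for the functions in $L^{2^*}(\R^N)$ with gradient in $L^2$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $N$, $\alpha$ and $\beta$. For the standard elliptic estimates we refer to Gilbarg-Trudinger \cite{GT}. We recall Picone's inequality: if $v>0$ is a continuous weak solution of $-\Delta v=Vv$ in an open set $O$, with $0\leq V\in L^\infty_{\rm loc}(O)$, then
\begin{equation}\label{picone}
\int_OV\zeta^2\leq\int_O|\nabla\zeta|^2\qquad\text{for all }\zeta\in H^1_0(O).
\end{equation}

A multiple $w$ of the positive radial solution of $-\Delta w=w^\beta$ in $H^1_0(B_1)$ satisfies $w'(1)=2-N$ and $-\Delta w=\kappa w^\beta$ for some $\kappa=\kappa(N,\beta)>0$. We put $h_0(s)=-\kappa s_-^\beta$ and
\[
W=-w\quad\text{in }B_1,\qquad W(y)=1-|y|^{2-N}\quad\text{for }|y|\geq1.
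\]
Radial functions are identified with functions of $|y|$. Then $W\in C^2(\R^N)$, $W'>0$ on $(0,\infty)$ and $-\Delta W=h_0(W)$. The same equation is solved by
\[
W_t(y)=t^\gamma W(y/t),\qquad\gamma=\frac2{1-\beta},\quad t>0.
\]
Let $P=h_0'(W)=\kappa\beta|W|^{\beta-1}\mathbf 1_{B_1}$. The function $\psi=y\cdot\nabla W-\gamma W$ solves $-\Delta\psi=P\psi$ and is positive on $\overline{B_1}$. We fix $\rho\in(1,2)$ such that $\psi>0$ on $\overline{B_\rho}$ and $W(\rho)<1/4$, and we set
\[
B=B_\rho,\qquad a(t)=W_t(\rho),\qquad S_0=2|W(0)|+1.
\]
Note that $a'(1)=-\psi(\rho)<0$.

\begin{lemma}\label{lem-layer}
There exists $\eta_0>0$ with the following property. If $\|v-W\|_{C^1(\overline B)}\leq\eta_0$, then $v(0)\leq W(0)/2$, the sets $\{v<0\}\Subset B$ and $\{v>0\}$ are connected, and
\[
\int_{B\cap\{|v|\leq s\}}|v|^{\beta-1}z^2\leq Cs^\beta\|z\|_{H^1(B)}^2\qquad\text{for all }s>0,\ z\in H^1(B).
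\]
\end{lemma}

\begin{proof}
For small $\eta_0$ we have $v(0)\leq W(0)/2$, $v\leq-c$ in $B_{1/2}$ and $v>0$ on $\partial B$, and the radial derivative of $v$ is at least $c$ in $B\setminus B_{1/2}$. Hence $\{v=0\}$ is a radial graph. On each radial segment of $B\setminus B_{1/2}$, the integral of $|v|^{\beta-1}$ over $\{|v|\leq s\}$ is at most $Cs^\beta$, and the supremum of $|z|$ is controlled by its $H^1$-norm on the segment. It remains to integrate over the directions.
\end{proof}

For a measurable function $m\geq0$ on $B$ let
\[
Q(z;m)=\int_B\big(|\nabla z|^2-mz^2\big)+\frac{2N-1}{2\rho}\int_{\partial B}z^2,
\]
and let $Z$ be the space of all $z\in H^1(B)$ with $\int_{\partial B}z=0$.

\begin{lemma}\label{lem-nondeg}
We have $Q(z;P)\geq c\|z\|^2_{H^1(B)}$ for all $z\in Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-layer} and Rellich's theorem, $z\mapsto\int_BPz^2$ is weakly sequentially continuous on $H^1(B)$. It therefore suffices to show that $Q(z;P)>0$ for $z\in Z\setminus\{0\}$. For $z\in H^1_0(B)\setminus\{0\}$ we have
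\begin{equation}\label{dirichlet}
Q(z;P)=\int_B\psi^2|\nabla(z/\psi)|^2>0.
\end{equation}
The form splits between the radial part of $z\in Z$, which lies in $H^1_0(B)$, and the remainder. So let all spherical means of $z$ vanish. Then
\[
\int_B|\nabla z|^2\geq\int_B\Big(\Big|\frac y{|y|}\cdot\nabla z\Big|^2+\frac{N-1}{|y|^2}z^2\Big).
\]
The positive radial function $W'$ solves $-\Delta W'+(N-1)|y|^{-2}W'=PW'$ away from the origin, and $W''(\rho)/W'(\rho)=-(N-1)/\rho$. We test this equation with $z^2/W'$, assuming by density that $z$ vanishes near the origin, and obtain
\[
\int_B\big(|\nabla z|^2-Pz^2\big)\geq-\frac{N-1}\rho\int_{\partial B}z^2.
\]
Thus $Q(z;P)\geq\frac1{2\rho}\int_{\partial B}z^2$. If the last integral vanishes, \eqref{dirichlet} applies.
\end{proof}

The next definition describes problem \eqref{general} after rescaling.

\begin{definition}\label{def-data}
Let $\eps\in(0,1)$. We call $(D,g,h)$ an \emph{$\eps$-triple} if the following hold:
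\begin{enumerate}
\item[\textnormal{(i)}] $D=r^{-1}\Omega$ with $0<r\leq\eps$;
\item[\textnormal{(ii)}] $g\colon D\times\R\to\R$ is a Carath\'eodory function which vanishes for $s\notin(0,3)$, satisfies $0<g(y,s)\leq\eps\min\{1,s^\beta\}$ for $s\in(0,3)$, and $g(y,s)/s^\alpha$ is nonincreasing in $s>0$;
\item[\textnormal{(iii)}] $h\in C([-S_0,\infty))$ vanishes on $[0,\infty)$, is of class $C^1$ on $[-S_0,0)$, and there $|h'(s)-h_0'(s)|\leq\eps|s|^{\beta-1}$.
\end{enumerate}
The primitives of $g(y,\cdot)$, $h$ and $h_0$ vanishing at zero are denoted by $G(y,\cdot)$, $H$ and $H_0$.
\end{definition}

\begin{lemma}\label{lem-robust}
There exists $\eta\in(0,1/4)$ such that for all $t\in I:=[1-\eta,1+\eta]$
\begin{equation}\label{range}
t<\rho,\qquad\tfrac34\leq t^\gamma\leq2,\qquad2\eta<a(t)<\tfrac14,\qquad a'(t)<0,
\end{equation}
and such that the following holds for small $\eps$. If $h$ is as in Definition \ref{def-data}, $t\in I$ and $\|v-W_t\|_{C^1(\overline B)}\leq\eta$, then $\|v-W\|_{C^1(\overline B)}\leq\eta_0$, and
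\[
m_v(y):=\sup_{0<|s|\leq2\eta}\frac{|h(v(y)+s)-h(v(y))|}{|s|}
\]
satisfies $Q(z;m_v)\geq c\|z\|_{H^1(B)}^2$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Everything except the last claim follows by continuity in $t$. We have $m_v\leq C|v|^{\beta-1}$: use the bound on $h'$ if $|s|\leq|v|/2$, and the $\beta$-H\"older continuity of $h$ otherwise. By Lemma \ref{lem-layer}, the set $\{|v|\leq s_1\}$ contributes at most $Cs_1^\beta\|z\|^2_{H^1(B)}$ to $\int_Bm_vz^2$. On $\{|v|>s_1\}$ we have $m_v\leq P+C(s_1)(\eta+\eps)$, provided $\eta$ is small compared with $s_1$. We choose first $s_1$ and then $\eta$ and $\eps$ small, and apply Lemma \ref{lem-nondeg}.
\end{proof}

From now on $\eta$ is fixed. For $t\in I$ and $y\in B$, let $h^t(y,s)$ be the value of $h$ at the point of $[W_t(y)-\eta,W_t(y)+\eta]$ nearest to $s$. Let $H^t(y,\cdot)$ be the primitive of $h^t(y,\cdot)$ that agrees with $H$ on this interval. Then $|h^t|\leq C$, and for $v$ as in Lemma \ref{lem-robust}
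\begin{equation}\label{onepoint}
|h^t(y,v+s)-h^t(y,v)|\leq m_v|s|\qquad\text{for all }s\in\R.
\end{equation}
The same applies to $h_0$, whose truncation is denoted by $h_0^t$.

We say that a function $v$ is \emph{pinned at} $(y_0,t)$ if
\[
\int_{\partial B}\big(v(y_0+\cdot)-a(t)\big)\,\ell=0\qquad\text{for every affine function }\ell.
\]
The difference $z$ of two functions pinned at $(0,t)$ has a trace on $\partial B$ which contains only spherical harmonics of degree $j\geq2$. Since these extend harmonically with the factor $|y|^{2-N-j}$, the decaying harmonic extension $\widehat z$ of this trace satisfies
\begin{equation}\label{exterior}
\begin{gathered}
d^2:=\int_{\R^N\setminus B}|\nabla\widehat z|^2\geq\frac N\rho\int_{\partial B}z^2,\\
|\widehat z(y)|+|y|\,|\nabla\widehat z(y)|\leq Cd\,|y|^{-N}\qquad\text{for }|y|\geq4.
\end{gathered}
\end{equation}
The pinned droplet in a background of height $U\in\R$ is
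\[
W_{t,U}=W_t\quad\text{in }B,\qquad W_{t,U}(y)=U+(a(t)-U)(\rho/|y|)^{N-2}\quad\text{in }\R^N\setminus B.
\]
In particular $W_{t,t^\gamma}=W_t$.

\begin{lemma}\label{lem-liouville}
Let $t\in I$ and let $v\in H^1_{\rm loc}(\R^N)$ be bounded and pinned at $(0,t)$. Suppose that $\int_{\R^N}\nabla v\cdot\nabla z=\int_Bh_0^t(y,v)z$ for every compactly supported $z\in H^1(\R^N)$ whose trace on $\partial B$ is orthogonal to the affine functions. Then $v=W_{t,U}$ for some $U\in\R$.
\end{lemma}

\begin{proof}
Since $v$ is bounded and harmonic outside $\overline B$, it has a limit $U$ at infinity and $v-U\in D^{1,2}(\R^N)$. The function $W_{t,U}$ satisfies the same assumptions as $v$. By approximation we may test both equations with $z=v-W_{t,U}$, and \eqref{onepoint} gives $\int_{\R^N}|\nabla z|^2\leq\int_Bm_{W_t}z^2$. By \eqref{exterior} this implies $Q(z;m_{W_t})\leq0$. Hence $z=0$ in $B$ by Lemma \ref{lem-robust}, and then $z=0$ everywhere.
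\end{proof}

With $\omega=(N-2)|\partial B|/\rho$, the capacity of $B$, the energy of $W_{t,U}$ is
\begin{equation}\label{energy}
e(t,U):=\int_B\Big(\frac12|\nabla W_t|^2-H_0(W_t)\Big)+\frac\omega2\big(U-a(t)\big)^2.
\end{equation}
By the equation for $W_t$, the $t$-derivative of the integral is $a'(t)\int_{\partial B}\partial_\nu W_t=\omega a'(t)(t^\gamma-a(t))$. Therefore $\partial_te(t,U)=\omega a'(t)(t^\gamma-U)$, and since $a'<0$,
\begin{equation}\label{emax}
e(t,1)<e_0:=e(1,1)\qquad\text{for }t\in I\setminus\{1\}.
\end{equation}

\section{Proof of the main result}

Let $(D,g,h)$ be an $\eps$-triple. Our aim is to solve
\begin{equation}\label{rescaled}
-\Delta v=g(y,v)+h(v),\qquad v\in H^1_0(D).
\end{equation}
Functions in $H^1_0(D)$ are extended by zero. We use a large parameter $R\geq16$ and always assume $\eps\leq R^{-2}$.

A \emph{configuration} is a possibly empty set $X=\{(y_1,t_1),\dots,(y_n,t_n)\}\subset D\times I$ with
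\begin{equation}\label{config}
|y_i-y_j|\geq R\quad\text{for }i\neq j,\qquad\dist(y_i,\partial D)\geq R^2.
\end{equation}
We call it \emph{interior} if these inequalities are strict and no $t_i$ is an endpoint of $I$. We put $B^i=y_i+B$ and $O_X=D\setminus\bigcup_i\overline{B^i}$, which is a connected set. We also put $\chi_i=\chi(\cdot-y_i)$ for a fixed $\chi\in C_c^\infty(B_3)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\overline B$. Let $\V_X$ be the affine space of all $v\in H^1_0(D)$ which are pinned at every $(y_i,t_i)$, and let
\[
J_X(v)=\int_D\Big(\frac12|\nabla v|^2-G(y,v)\Big)-\sum_{i=1}^n\int_{B^i}H^{t_i}(y-y_i,v).
\]
As $g$ and $h^t$ are bounded, $J_X$ has a minimizer $v$ in $\V_X$. It satisfies
\begin{equation}\label{EL}
-\Delta v=g(y,v)+\sum_i\mathbf 1_{B^i}h^{t_i}(y-y_i,v)+\sum_i\ell_i\,\mathcal H^{N-1}|_{\partial B^i}
\end{equation}
with affine Lagrange multipliers $\ell_i$. In particular, $v$ is bounded and continuous in $D$.

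\begin{lemma}\label{lem-compact}
Consider a sequence of $\eps$-triples with $\eps\to0$, of configurations, and of uniformly bounded minimizers $v$. Suppose that $t_1\to t$ and that the distances from $y_1$ to $\partial D$ and to the other centers tend to infinity. Then, for some $U\in\R$, a subsequence of $v(y_1+\cdot)$ converges to $W_{t,U}$ in $C^1(\overline B)$ and in $C^1(\overline{B_s}\setminus B)$ for every $s>\rho$.
\end{lemma}

\begin{proof}
We translate $y_1$ to the origin. On large balls around it we write $v=v^\flat+v^\sharp$, where $v^\flat$ is the projection of $v$, on each sphere, onto the spherical harmonics of degree at most one. This projection commutes with $\Delta$ and is bounded in $L^\infty$. By \eqref{EL},
\begin{equation}\label{sharp}
|\Delta v^\sharp|\leq C(\mathbf 1_B+\eps)
\end{equation}
holds across $\partial B$. The function $v^\flat$ has bounded Laplacian on either side of $\partial B$ and equals $a(t_1)$ on $\partial B$. Hence $v$ is locally bounded in $W^{2,N+1}$ on either side, up to $\partial B$. This gives compactness in $C^1$, and every limit satisfies the assumptions of Lemma \ref{lem-liouville}.
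\end{proof}

We put $\sigma=\min\{\eta/2,1/(32N)\}$.

\begin{lemma}\label{lem-shape}
If $R$ is large enough, then for every configuration $X$ every minimizer $v$ has the following properties:
\begin{enumerate}
\item[\textnormal{(i)}] for each $i$ there is $U_i\in[0,3]$ such that $v(y_i+\cdot)-W_{t_i,U_i}$ has norm at most $\sigma$ in $C^1(\overline B)$ and in $C^1(\overline{B_3}\setminus B)$;
\item[\textnormal{(ii)}] $-S_0\leq v\leq1/2$ in each $B^i$, and $0<v\leq3$ in $O_X$;
\item[\textnormal{(iii)}] $v\geq c(L)>0$ in $B_L(y_i)\setminus B^i$ whenever $2\leq L\leq R/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound $v$. Around $y_i$ we decompose $v$ as in the previous proof, on the ball of radius $R/2$. By \eqref{sharp}, the Newton potential of $-\Delta v^\sharp$ over this ball is bounded by $C(1+\eps R^2)\leq C$. Its difference with $v^\sharp$ is harmonic and bounded by $C(1+\|v\|_\infty)$, and it vanishes at the center because its spherical means do. Thus
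\[
|v|\leq C+C\|v\|_\infty/R\qquad\text{on }\partial B^i.
\]
In $B^i$ we have $|\Delta v|\leq C$. In $O_X$ the function $v$ is superharmonic, and it is harmonic where $v>3$. By the maximum principle $\|v\|_\infty\leq C+C\|v\|_\infty/R$, and so $\|v\|_\infty\leq C$ for large $R$.

If (i), with $U_i\in\R$, failed along a sequence $R\to\infty$, we would contradict Lemma \ref{lem-compact}. Together with \eqref{range}, this gives $-S_0\leq v\leq1/2$ in $B^i$ and $v\geq\eta$ on $\partial B^i$. Hence $0\leq v\leq3$ in $O_X$. The limits in Lemma \ref{lem-compact} therefore have $U\in[0,3]$, which completes (i).

We have $v\not\equiv0$ also for $X=\emptyset$, since $G(y,s)\geq g(y,1)s^{1+\alpha}/(1+\alpha)$ for $s\in[0,1]$ shows that $\inf J_\emptyset<0$. So $v>0$ in $O_X$ by the strong maximum principle. Finally, (iii) follows by comparison with a radial harmonic function in $B_{2L}(y_i)\setminus B^i$.
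\end{proof}

The next estimate is uniform in the number of droplets and in the size of $D$.

\begin{lemma}\label{lem-growth}
If $R$ is large enough, then every minimizer $v$ satisfies
\[
J_X(v+z)-J_X(v)\geq c\int_D|\nabla z|^2\qquad\text{whenever }v+z\in\V_X.
\]
In particular, the minimizer is unique.
\end{lemma}

\begin{proof}
Let $\mathcal R=G(y,v+z)-G(y,v)-g(y,v)z$. Where $v>0$, we put $V=g(y,v)/v$. The monotonicity of $g(y,s)/s^\alpha$ gives there
\[
\mathcal R\leq Vv^2\varphi(z/v),\qquad\varphi(s)=\int_0^s\big((1+\tau)_+^\alpha-1\big)\,d\tau.
\]
We have $|\varphi'(s)|<|s|$ for $s\notin\{0,-1\}$. Moreover, $2\varphi(s)/s^2$ tends to $\alpha$ as $s\to0$ and to $0$ as $|s|\to\infty$. Hence there is $\theta=\theta(\alpha)<1$ with $2\mathcal R\leq\theta Vz^2$ on $\{v>0\}$. Where $v<0$, we have $\mathcal R=G(y,v+z)$, which vanishes unless $z>|v|$ and is then at most $\eps z^{1+\beta}$. In both cases $\mathcal R\leq\eps|v|^{\beta-1}z^2$.

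The first variation of $J_X$ at $v$ vanishes in the direction $z$. Let $m_i$ be the translate to $B^i$ of the function $m_{v(y_i+\cdot)}$ from Lemma \ref{lem-robust}. By \eqref{onepoint} and Lemma \ref{lem-layer},
\begin{equation}\label{second}
\begin{aligned}
2\big(J_X(v+z)-J_X(v)\big)\geq{}&\int_{O_X}\big(|\nabla z|^2-\theta Vz^2\big)\\
&+\sum_i\Big(\int_{B^i}\big(|\nabla z|^2-m_iz^2\big)-C\eps\|z\|^2_{H^1(B^i)}\Big).
\end{aligned}
\end{equation}

Let $8\leq L\leq R/4$. Let $\widehat z_i$ be the decaying harmonic extension of $z|_{\partial B^i}$, with energy $d_i^2$ as in \eqref{exterior}. Let $z_i$ be its product with a standard radial cut-off function which equals $1$ in $B_{L/2}(y_i)$ and vanishes outside $B_L(y_i)$. The $z_i$ have disjoint supports, $d_i^2\leq\int_{O_X}|\nabla z_i|^2\leq Cd_i^2$, and $\zeta=z-\sum_iz_i$ belongs to $H^1_0(O_X)$. The function $\Delta z_i$ is supported in $A_i=\overline{B_L(y_i)}\setminus B_{L/2}(y_i)$, has mean value zero, and is bounded by $Cd_iL^{-N-2}$. By Poincar\'e's inequality on $A_i$,
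\[
\Big|\int_{O_X}\nabla\zeta\cdot\nabla z_i\Big|=\Big|\int_{A_i}\zeta\,\Delta z_i\Big|\leq\frac CL\,d_i\|\nabla\zeta\|_{L^2(A_i)}.
\]
Consequently,
\[
\int_{O_X}|\nabla z|^2\geq\Big(1-\frac CL\Big)\Big(\int_{O_X}|\nabla\zeta|^2+\sum_id_i^2\Big).
\]
By Lemma \ref{lem-shape}(iii) we have $V\leq C(L)\eps$ on the support of $z_i$. Since $-\Delta v=Vv$ in $O_X$, inequality \eqref{picone} yields
\begin{align*}
\int_{O_X}Vz^2&\leq\Big(1+\frac1L\Big)\int_{O_X}V\zeta^2+(1+L)\sum_i\int_{O_X}Vz_i^2\\
&\leq\Big(1+\frac1L\Big)\int_{O_X}|\nabla\zeta|^2+C(L)\eps\sum_id_i^2.
\end{align*}
We fix $L$ large and then take $R$ large, so that $\eps\leq R^{-2}$ is small. With \eqref{exterior} we arrive at
\begin{align*}
\int_{O_X}\big(|\nabla z|^2-\theta Vz^2\big)&\geq\frac{1-\theta}2\int_{O_X}|\nabla\zeta|^2+\Big(1-\frac1{4N}\Big)\sum_id_i^2\\
&\geq c\int_{O_X}|\nabla z|^2+\frac{2N-1}{2\rho}\sum_i\int_{\partial B^i}z^2.
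\end{align*}
We insert this into \eqref{second} and apply Lemma \ref{lem-robust} in each $B^i$.
\end{proof}

From now on $R$ is so large that Lemmas \ref{lem-shape} and \ref{lem-growth} apply. We denote the minimizer by $v_X$ and define, for a configuration with $n$ elements,
\[
\Phi(X)=J_X(v_X)-ne_0.
\]
A configuration is called \emph{maximal} if it maximizes $\Phi$ among all configurations, with any number of elements.

\begin{lemma}\label{lem-critical}
There exists a maximal configuration. If a maximal configuration $X$ is interior, then $v_X$ solves \eqref{rescaled}.
\end{lemma}

\begin{proof}
If $X^*=\{(y_i^*,t_i^*)\}$ is close to $X$, then $\Psi(y)=y+\sum_i\chi_i(y)(y_i^*-y_i)$ is a diffeomorphism of $D$, and
\[
Tu=u\circ\Psi+\sum_i\big(a(t_i)-a(t_i^*)\big)\chi_i
\]
maps $\V_{X^*}$ bijectively onto $\V_X$. Testing $J_{X^*}$ with $T^{-1}v_X$ shows that $\Phi$ is upper semicontinuous for fixed $n$. By \eqref{config}, $n$ is bounded and the configurations with $n$ elements form a compact set. Hence the maximum is attained.

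Let $X$ be maximal and interior, and put $v=v_X$. We fix $i$, $\xi\in\R^N$ and $\tau\in\R$. For small $s\in\R$, let $X_s$ arise from $X$ by replacing $(y_i,t_i)$ with $(y_i+s\xi,t_i+s\tau)$. Let $T_s$ be the corresponding map and $v_s=v_{X_s}$. By Lemma \ref{lem-shape}, each of the functions $v$, $v_s$ and $T_sv_s$ is positive outside the balls of its configuration, and inside them the truncation of $h$ is inactive. Their energies are therefore all given by
\[
J(u)=\int_D\Big(\frac12|\nabla u|^2-G(y,u)-H(u)\Big).
\]
Maximality gives $J(v_s)\leq J(v)$, and so by Lemma \ref{lem-growth}
\begin{equation}\label{variation}
J(T_sv_s)-J(v_s)\geq J(T_sv_s)-J(v)\geq c\int_D|\nabla(T_sv_s-v)|^2\geq0.
\end{equation}
The $v_s$ are bounded in $H^1_0(D)$. A change of variables in the Dirichlet integral shows that the left-hand side of \eqref{variation} is $O(s)$. Hence $v_s\to v$ in $H^1_0(D)$. We divide \eqref{variation} by $s$ and let $s\to0$ from both sides. With $Y=\chi_i\xi$, and using \eqref{EL} for the term containing $\tau$, we obtain
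\[
\int_D\Big(\nabla v\cdot(\nabla Y)\nabla v-\frac12|\nabla v|^2\Div Y-\big(g(y,v)+h(v)\big)Y\cdot\nabla v\Big)=\tau a'(t_i)\int_{\partial B^i}\ell_i.
\]
On either side of $\partial B^i$ the integrand on the left is the divergence of the field $(Y\cdot\nabla v)\nabla v-\frac12|\nabla v|^2Y$. The inner and outer traces of $\nabla v$ on $\partial B^i$ satisfy $\nabla v^{\rm in}-\nabla v^{\rm out}=\ell_i\nu$, where $\nu$ is the outer normal. Thus
\[
\int_{\partial B^i}\ell_i\;\xi\cdot\frac{\nabla v^{\rm in}+\nabla v^{\rm out}}2=\tau a'(t_i)\int_{\partial B^i}\ell_i\qquad\text{for all }\xi\text{ and }\tau.
\]
Taking $\xi=0$ shows that $\ell_i$ has mean value zero, so that $\ell_i=\xi\cdot\nu$ on $\partial B^i$ for some $\xi\in\R^N$. We now use this $\xi$. By Lemma \ref{lem-shape}(i) and \eqref{range}, the average of the two traces differs by at most $\sigma$ from $A\nu$, where
\[
A=\frac{N-2}{2\rho}\big(t_i^\gamma+U_i-2a(t_i)\big)\geq\frac1{16}.
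\]
It follows that $0\geq|\partial B|\,|\xi|^2(A/N-\sigma)$, whence $\xi=0$. So all multipliers in \eqref{EL} vanish, and $v$ solves \eqref{rescaled}.
\end{proof}

It remains to show that maximal configurations are interior. Below, $o(1)$ stands for a quantity which tends to zero as $\eps\to0$ with $R$ fixed, uniformly with respect to the triple and the configuration. The constants $C$ do not depend on $R$. We set $K=R^{1/(2N)}$.

\begin{lemma}\label{lem-removal}
Let $X$ be a configuration, $X'=X\setminus\{(y_i,t_i)\}$, $v'=v_{X'}$ and $U=v'(y_i)$. Then
\begin{equation}\label{removal}
\Phi(X)-\Phi(X')\leq e(t_i,U)-e_0+C\|\nabla v'\|_{L^\infty(B_3(y_i))}+\frac CKR^{2-N}+o(1).
\end{equation}
Moreover, $\|v_X-v'\|_{L^{2^*}(\R^N)}\leq C$ if $\eps$ is small.
\end{lemma}

\begin{proof}
We translate $y_i$ to the origin. Let $\phi_0$ be the capacitary potential of $B$ in $B_{KR}\subset D$, so that $\int|\nabla\phi_0|^2\leq\omega+C(KR)^{2-N}$. Put $\phi=\phi_0\prod_{j\neq i}(1-\chi_j)$. At most $CK^N$ of the balls $B_3(y_j)$ meet $B_{KR}$, and on each of them $\phi_0+|\nabla\phi_0|\leq CR^{2-N}$. Since $N\geq3$, we get
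\[
\int|\nabla\phi|^2\leq\omega+C(KR)^{2-N}+CK^NR^{4-2N}\leq\omega+\frac CKR^{2-N}.
\]
Let $z_0=W_{t_i}-U$ in $B$ and $z_0=(a(t_i)-U)\phi$ elsewhere, and let $z=z_0+\chi(U-v')$. Then $z$ is bounded, it vanishes outside $B_{KR}$ and on the balls $B^j$ with $j\neq i$, and $v'+z=W_{t_i}$ in $B$. Thus $v'+z\in\V_X$. The first variation of $J_{X'}$ at $v'$ vanishes in the direction $z$, and $|g|\leq\eps$. Therefore
\begin{align*}
J_X(v_X)-J_{X'}(v')&\leq J_X(v'+z)-J_{X'}(v')\\
&=\frac12\int_D|\nabla z|^2-\int_BH_0(W_{t_i})+o(1).
\end{align*}
We have $\|\nabla z_0\|_2\leq C$ and $\|\nabla(z-z_0)\|_2\leq C\|\nabla v'\|_{L^\infty(B_3)}\leq C$, the last bound by interior estimates. Comparing with \eqref{energy} gives \eqref{removal}.

Since $v_X\in\V_{X'}$ and $|J_{X'}(v_X)-J_X(v_X)|\leq C$, estimate \eqref{removal} implies that $J_{X'}(v_X)-J_{X'}(v')\leq C$. The second claim follows from Lemma \ref{lem-growth} and Sobolev's inequality.
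\end{proof}

\begin{lemma}\label{lem-sub}
For every configuration $X$, the function $\overline v=\max\{v_X,3/4\}$ satisfies $-\Delta\overline v\leq\eps$ in $\R^N$. Let $S\geq\max\{1,\sup v_X\}$ and $y\in D$, and let $\Lambda\geq2$ be fixed.
\begin{enumerate}
\item[\textnormal{(i)}] If $|y-y_j|\leq\Lambda$ for some $j$, then $S-v_X(y)\geq\frac14\Lambda^{2-N}-o(1)$.
\item[\textnormal{(ii)}] If $\dist(y,\partial D)\leq\Lambda$, then $S-v_X(y)\geq c_\Omega-o(1)$, where $c_\Omega>0$ depends only on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq\phi\in C_c^\infty(\R^N)$ we test \eqref{EL} with $\phi\min\{1,k(v_X-3/4)_+\}$, which belongs to $H^1_0(D)$ and vanishes on all $\overline{B^j}$. Letting $k\to\infty$ gives $-\Delta\overline v\leq\eps$.

Suppose that $\overline v=3/4$ on a ball $B_d(y')$, and let $s=\eps^{-1/4}>d$. The function $S-\overline v+\eps(s^2-|\cdot-y'|^2)/(2N)$ is superharmonic and nonnegative in $B_s(y')$, and it is at least $1/4$ on $B_d(y')$. By comparison,
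\[
S-v_X(y)\geq\frac14\min\Big\{1,\frac d{|y-y'|}\Big\}^{N-2}-\Big(\frac ds\Big)^{N-2}-\eps s^2\qquad\text{if }|y-y'|<s.
\]
For (i) we take $B_d(y')=B_1(y_j)$. For (ii) we use the exterior cone property of $\Omega$ and $r\leq\eps$. For small $\eps$ they provide a ball $B_d(y')\subset\R^N\setminus D$ with $|y-y'|\leq2\Lambda$ and $d=c'\Lambda$, where $c'>0$ depends only on $\Omega$.
\end{proof}

\begin{lemma}\label{lem-insertion}
Every maximal configuration $X$ satisfies $\sup v_X\leq1+o(1)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of $\eps$-triples with $\eps\to0$ and of maximal configurations such that $S=\sup v_X\to S_\infty\in(1,3]$. We choose points $y^*$ with $S-v_X(y^*)\to0$ and translate them to the origin. By Lemma \ref{lem-sub}, their distances from $\partial D$ and from all centers tend to infinity. Along a subsequence, $v_X$ converges locally uniformly to an entire harmonic function which attains its maximum $S_\infty$. This function is the constant $S_\infty$.

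For small $\eps$, the set $X^*=X\cup\{(0,1)\}$ is a configuration. By Lemma \ref{lem-compact} we may assume that $v^*=v_{X^*}$ converges to some $W_{1,U}$. By Lemma \ref{lem-removal} and Fatou's lemma, $W_{1,U}-S_\infty\in L^{2^*}(\R^N)$. Hence $U=S_\infty$.

For fixed $L\geq1$ let $\chi^L=\chi(\cdot/L)$. For small $\eps$, the function $\widetilde v=v^*+\chi^L(U-v^*)$ belongs to $\V_X$. It agrees with $v^*$ outside $B_{3L}$. By maximality,
\[
e_0\geq J_{X^*}(v^*)-J_X(v_X)\geq J_{X^*}(v^*)-J_X(\widetilde v).
\]
As $\eps\to0$, the right-hand side converges to
\[
\frac12\int_{B_{3L}}|\nabla W_{1,U}|^2-\int_BH_0(W)-\frac12\int_{B_{3L}}\big|\nabla\big((1-\chi^L)(W_{1,U}-U)\big)\big|^2.
\]
The last integral is $O(L^{2-N})$. Letting $L\to\infty$, we find $e(1,1)\geq e(1,U)$. This contradicts \eqref{energy}, because $U>1>a(1)$.
\end{proof}

\begin{lemma}\label{lem-interior}
There exist $R$ and $\eps$, depending only on $N$, $\alpha$, $\beta$ and $\Omega$, such that for every $\eps$-triple each maximal configuration $X$ is interior and satisfies $v_X\leq2$.
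\end{lemma}

\begin{proof}
The bound on $v_X$ follows from Lemma \ref{lem-insertion}. Let $(y_i,t_i)\in X$, and let $X'$, $v'$ and $U$ be as in Lemma \ref{lem-removal}. By Lemma \ref{lem-insertion},
\[
\max\{v',3/4\}\leq1+o(1)+|v'-v_X|.
\]
By Lemma \ref{lem-sub}, the Laplacian of the left-hand side is at least $-\eps$. We apply the mean value inequality on balls of radius $s=\eps^{-1/4}$ and use the $L^{2^*}$-bound of Lemma \ref{lem-removal}. This gives
\[
\sup v'\leq1+o(1)+Cs^{-\frac{N-2}2}+C\eps s^2.
\]
Thus $S:=\max\{1,\sup v'\}=1+o(1)$.

In $B_{R/2}(y_i)$ the function $S-v'$ is nonnegative and $|\Delta v'|\leq\eps$. The gradient estimate for nonnegative harmonic functions yields
\[
\|\nabla v'\|_{L^\infty(B_3(y_i))}\leq\frac CR(S-U)+o(1).
\]
Moreover, since $0\leq U\leq S$ and $a(t_i)<1/4$,
\[
e(t_i,U)-e(t_i,1)=\frac\omega2(U-1)\big(U+1-2a(t_i)\big)\leq-\frac\omega4(S-U)+o(1).
\]
We insert both estimates into \eqref{removal} and use $\Phi(X)\geq\Phi(X')$. For large $R$ we obtain
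\begin{equation}\label{key}
\big(e_0-e(t_i,1)\big)+\frac\omega8(S-U)\leq\frac{C_1}KR^{2-N}+o(1),
\end{equation}
with $C_1$ independent of $R$. Both terms on the left are nonnegative, the first by \eqref{emax}. Since $K\to\infty$ as $R\to\infty$, we can fix $R$ such that
\[
\frac{C_1}KR^{2-N}<\min\Big\{e_0-e(1-\eta,1),\ e_0-e(1+\eta,1),\ \frac\omega{32}R^{2-N},\ \frac\omega8c_\Omega\Big\}.
\]
Now let $\eps$ be small. Then \eqref{key} excludes $t_i=1\pm\eta$. If $|y_i-y_j|=R$ for some $j\neq i$, then Lemma \ref{lem-sub}(i), applied to $X'$, gives $S-U\geq\frac14R^{2-N}-o(1)$, which contradicts \eqref{key}. If $\dist(y_i,\partial D)=R^2$, then Lemma \ref{lem-sub}(ii) gives $S-U\geq c_\Omega-o(1)$, which again contradicts \eqref{key}. Hence $X$ is interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $R$ and $\eps$ be as in Lemma \ref{lem-interior} and put $\delta=\min\{1/2,\eps/(3\kappa)\}$. For small $M>0$ we set $r=(\kappa M^{1-\beta}/b)^{1/2}$, $D=r^{-1}\Omega$ and
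\begin{align*}
g(y,s)&=\frac\kappa{bM^\beta}f(ry,Ms)\min\{1,3-s\}&&\text{for }0<s<3,\\
h(s)&=\frac\kappa{bM^\beta}f(Ms)&&\text{for }-S_0\leq s<0,
\end{align*}
with $g=0$ for $s\notin(0,3)$ and $h=0$ for $s\geq0$. By (f1)--(f3), $(D,g,h)$ is an $\eps$-triple for all sufficiently small $M$. Let $X$ be a maximal configuration, with $n=n(M)$ elements. By Lemmas \ref{lem-critical} and \ref{lem-interior}, $v_X$ solves \eqref{rescaled} and $-S_0\leq v_X\leq2$. Therefore $u_M(x)=Mv_X(x/r)$ is a weak solution of \eqref{general}, with $\|u_M\|_\infty\leq CM$. By Lemmas \ref{lem-layer} and \ref{lem-shape}, the set $\{u_M>0\}$ is connected, and $\{u_M<0\}$ has exactly $n$ components, one in each ball $B_{r\rho}(ry_i)$.

Suppose that $n(M)$ stays bounded along a sequence $M\to0$. Since $r\to0$, there is a fixed ball $O\subset\Omega$ in which $0<u_M\leq2M$ along a subsequence. For $\zeta\in C_c^\infty(O)\setminus\{0\}$, \eqref{picone} and (f2) give
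\[
\int_O|\nabla\zeta|^2\geq\int_O\frac{f(x,u_M)}{u_M}\zeta^2\geq(2M)^{\alpha-1}s_0^{-\alpha}\int_Of(x,s_0)\zeta^2\to\infty,
\]
which is impossible. Hence $n(M)\to\infty$. In particular, $u_M$ changes sign and $\|u_M\|_\infty\geq M|W(0)|/2$ for small $M$.

Finally, testing \eqref{general} with $u_M$ shows that its energy equals
\[
\int_\Omega\Big(\frac12f(x,u_M)u_M-F(x,u_M)\Big).
\]
By (f2) we have $F(x,s)\geq sf(x,s)/(1+\alpha)$ for $s>0$. By (f1) we have $sf(s)>0$ for small $s<0$ and $F(s)/(sf(s))\to1/(1+\beta)$ as $s\to0^-$. Since $\alpha,\beta<1$, the energy is negative for small $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-model}]
Replacing $u$ by $-u$ interchanges $(\lambda_+,\vartheta_+)$ and $(\lambda_-,\vartheta_-)$. We may therefore assume that either $\vartheta_-<\vartheta_+$, or $\vartheta_-=\vartheta_+$ and $\lambda_+<\delta\lambda_-$. Here $\delta$ is given by Theorem \ref{thm-general} for
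\[
\beta=\vartheta_--1\qquad\text{and}\qquad\alpha=\vartheta_+/2\in(\vartheta_+-1,1).
\]
In both cases the right-hand side of \eqref{problem} satisfies (f1)--(f3) with $b=\lambda_-$, provided $s_0$ is small. Theorem \ref{thm-general} yields the required solutions as $M\to0$. They tend to zero in $H^1_0(\Omega)$ as well, because $\int_\Omega|\nabla u_M|^2=\int_\Omega f(u_M)u_M\to0$.
\end{proof}

\end{document}
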